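\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\bX}{\boldsymbol{X}}
\newcommand{\bY}{\boldsymbol{Y}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bp}{\boldsymbol{p}}
\newcommand{\bq}{\boldsymbol{q}}
\newcommand{\bphi}{\boldsymbol{\phi}}
\newcommand{\bpsi}{\boldsymbol{\psi}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\dd}{{\rm d}}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title{Bielliptic QRT maps of infinite order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37J70, 14H70, 14J28}

\begin{document}
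\begin{abstract}
Joshi, Nijhoff and Steel extended the QRT map to a pair of elliptic curves and found a ten-parameter family with constant moduli. We show that every map in that family is an involution, and we obtain maps of infinite order. For constant moduli we classify all invariants of degree two on each curve, and find exactly one normal form of infinite order. For moduli depending on the companion variables, a case they left open, we construct integrable symplectic maps of infinite order that contain an arbitrary rational function. Among non-ruled surfaces with two genus one fibrations, we show that infinite order occurs only on abelian and K3 surfaces.
\end{abstract}
\maketitle

\section{Introduction}

A Quispel-Roberts-Thompson (QRT) map \cite{QRT} is built from a pencil of biquadratic curves, by switching first horizontally and then vertically between the two points in which a line meets a curve of the pencil. It acts by translation on the fibres of a rational elliptic surface \cite{Tsuda,Duist}, and it has infinite order for a general pencil. Extensions that still switch along lines were given in \cite{Tsuda,KMQ,ASW}. Joshi, Nijhoff and Steel \cite{JNS} replaced the lines themselves by elliptic curves, and called the result the \emph{bielliptic QRT map}. In this paper, we classify these maps for constant moduli and construct integrable ones of infinite order for variable moduli.

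We work over $\C$. The two curves, with uniformising variables $\xi$ and $\eta$, are the smooth cubics
\begin{align}
\Gamma\ :\quad X^2&=4x^3-g_2x-g_3,\label{eq:W1}\\
\Gamma^*:\quad Y^2&=4y^3-G_2y-G_3.\label{eq:W2}
\end{align}
The moduli $g_2,g_3$ may depend rationally on $(y,Y)$, and $G_2,G_3$ on $(x,X)$. The map is the composition of one involution on each curve, and it preserves a ratio of bilinear forms in $(1,x,X)$ and $(1,y,Y)$. The main result of \cite{JNS} is a ten-parameter family of such maps with constant moduli, found by computer algebra. That paper leaves open the case of variable moduli. It also asks about periodic maps, about cubics in general position, and about the place of the construction in the classification of surfaces. We are not aware of later work on these questions.

We first show that a bielliptic QRT map with constant moduli always has order 2 or 3, and that the family of \cite{JNS} has order 2 (Theorem \ref{thm:bilinear}). To obtain non-trivial dynamics, either the invariant or the moduli must therefore be more general. Allowing any invariant of degree two on each curve, we find exactly four normal forms, of orders $2$, $3$, $4$ and $\infty$ (Theorem \ref{thm:const}). Keeping the bilinear invariant and letting the moduli vary, we obtain integrable symplectic maps of infinite order, with a free rational function as parameter (Theorem \ref{thm:surface}). These include maps that are not birationally conjugate to any map of the plane.

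The construction is recalled in section \ref{s:eqrt}. Constant moduli are treated in section \ref{s:const}, and variable moduli, including cubics in general position, in section \ref{s:var}. In section \ref{s:geom} we determine which non-ruled surfaces carry a map of infinite order whose two families of curves are fibrations. Bielliptic surfaces in the standard sense are not among them, but we keep the name given to the map in \cite{JNS}.

\section{Bielliptic QRT}\label{s:eqrt}

In this section, we recall the map, write it in a form that does not contain the moduli, and isolate the property of the invariant on which it rests.

We regard $\bX=(1,x,X)^T$ and $\bY=(1,y,Y)^T$ as points of two projective planes. In each plane, $L_\infty$ is the line at infinity and $O=(0,0,1)^T$. Two $3\times3$ matrices $A_0,A_1$ define
\begin{equation}\label{eq:data}
Q_j=\bX^TA_j\bY,\quad I=\frac{Q_0}{Q_1},\quad
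\bphi=A_0\bY\times A_1\bY,\quad \bpsi=A_0^T\bX\times A_1^T\bX .
\end{equation}
For fixed $\bY$, the level sets of $I$ are the lines through the point $\bphi(\bY)$. Following \cite{JNS}, we require
\begin{equation}\label{eq:adm}
\bphi(\bY)\in\Gamma,\qquad \bpsi(\bX)\in\Gamma^* .
\end{equation}
The involution $\iota_1$ fixes $\bY$ and sends $\bX$ to the third point $\wt\bX$ in which the line through $\bX$ and $\bphi(\bY)$ meets $\Gamma$. Similarly, $\iota_2$ fixes $\bX$ and sends $\bY$ to $\wh\bY$, using $\bpsi(\bX)$ and $\Gamma^*$. Both preserve $I$, and the bielliptic QRT map is $\mu=\iota_2\circ\iota_1$.

By a \emph{phase space} we mean an irreducible variety $S$ of dimension at least two, preserved by both involutions, at whose general point $\bphi,\bpsi$ are non-zero, the curves are smooth, and \eqref{eq:W1}, \eqref{eq:W2} and \eqref{eq:adm} hold. For constant moduli, $S=\Gamma\times\Gamma^*$.

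\begin{lemma}\label{lem:inverse}
If the vectors $\bphi(\bY)$ and $\bpsi(\bphi(\bY))$ are non-zero, then $\bpsi(\bphi(\bY))=\bY$ in $\PP^2$. The same holds with $\bphi$ and $\bpsi$ interchanged.
\end{lemma}
\begin{proof}
We have $\bphi(\bY)^TA_j\bY=0$ for $j=0,1$. So $\bY$ is orthogonal to both vectors $A_j^T\bphi(\bY)$, and is proportional to their cross product.
\end{proof}

If $\bphi=O$, then $\iota_1$ is simply $X\mapsto-X$. Otherwise we write $\bphi=(1,p,P)^T$, up to a factor, and let $X=mx+c$ be the line through $\bX$ and $\bphi$, so that $m=(X-P)/(x-p)$.

\begin{lemma}\label{lem:lift}
Whatever the moduli, $\iota_1$ is given by
\begin{equation}\label{eq:lift}
\wt x=\tfrac14m^2-x-p,\qquad \wt X=m\wt x+c,
\end{equation}
and the moduli satisfy
\begin{equation}\label{eq:moduli}
g_2=-2mc-4\bigl(x\wt x+p(x+\wt x)\bigr),\qquad g_3=4p\,x\wt x-c^2 .
\end{equation}
Conversely, if $g_2,g_3$ are defined by \eqref{eq:lift} and \eqref{eq:moduli}, then $\bX$, $\wt\bX$ and $\bphi$ lie on the cubic \eqref{eq:W1}.
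\end{lemma}
\begin{proof}
Both statements follow by comparing coefficients of $t$ in
\[
4t^3-g_2t-g_3-(mt+c)^2=4(t-x)(t-\wt x)(t-p).\qedhere
\]
\end{proof}

Equation \eqref{eq:lift} and its counterpart for $\iota_2$ define a birational map of $\C^4$ which depends only on $\bphi$ and $\bpsi$. We call it the \emph{lift}, and denote it by $\mu$ as well. Every bielliptic QRT map with the given matrices is a restriction of the lift.

The projection of a smooth cubic from one of its points has degree two. This suggests the following extension. Let $S$ be a smooth projective surface with two distinct fibrations $\pi_1,\pi_2$ by curves of genus one. We call a rational function $I$ on $S$ \emph{biquadratic} if it has degree two on the general fibre of each. The involution $\iota_j$ exchanges the two points of a fibre of $\pi_j$ at which $I$ takes the same value, and again $\mu=\iota_2\circ\iota_1$. By Abel's theorem, $\iota_j$ is a reflection in the group law of each such fibre. For constant moduli, the invariant \eqref{eq:data} is biquadratic on $\Gamma\times\Gamma^*$, with $\pi_1=\eta$ and $\pi_2=\xi$.

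\section{Constant moduli case}\label{s:const}

In this section, we solve the constraints \eqref{eq:adm} for constant moduli, and then find all biquadratic functions on $\Gamma\times\Gamma^*$.

\begin{theorem}\label{thm:bilinear}
Let $\Gamma$ and $\Gamma^*$ be fixed smooth plane cubics, not necessarily in Weierstrass form, on which $\bpsi$ and $\bphi$ do not vanish identically. Then \eqref{eq:adm} holds if and only if one of the following does.
\begin{enumerate}[label={\rm(\roman*)}]
\item There are points $\bp\in\Gamma$, $\bq\in\Gamma^*$ with $\bp^TA_j=0$ and $A_j\bq=0$ for $j=0,1$.
\item Both $Q_0$ and $Q_1$ vanish on the graph of an isomorphism $\Gamma^*\to\Gamma$.
\end{enumerate}
The map $\mu$ has order $2$ in case {\rm(i)} and order $3$ in case {\rm(ii)}.
\end{theorem}
\begin{proof}
In case (i) we have $\bphi=\bp$ and $\bpsi=\bq$, and in case (ii) they are the isomorphism and its inverse. So \eqref{eq:adm} holds.

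Conversely, \eqref{eq:adm} gives morphisms $\bphi:\Gamma^*\to\Gamma$ and $\bpsi:\Gamma\to\Gamma^*$. If one is non-constant, then it is surjective, and Lemma \ref{lem:inverse} shows that the two are mutually inverse. This is case (ii). If both are constant we have case (i), since each cubic spans its plane.

In case (i), $\iota_1$ involves only $\bX$ and $\iota_2$ involves only $\bY$, so they commute. In case (ii), choose $\eta$ so that the isomorphism is $\xi=\eta$. Three points of a cubic are collinear when their sum is a fixed constant, so $\wt\xi=c_1-\xi-\eta$ and $\wh\eta=c_2-\xi-\eta$. Then $\mu$ is affine, and its linear part $M=\left(\begin{smallmatrix}-1&-1\\1&0\end{smallmatrix}\right)$ satisfies $M^2+M+1=0$. Hence $\mu^3$ is the identity.
\end{proof}

\begin{example}
Case (i) has ten parameters: one for each of $\bp,\bq$ and four for each matrix. It is the family of \cite{JNS}, in which the four moduli are free, because case (ii) requires $\Gamma\cong\Gamma^*$. Thus the two involutions in that family commute. The integer matrices in \cite[\S3]{JNS} have $\bp=(1,2,4)^T$ and $\bq=(1,0,-1)^T$. The conditions $2g_2+g_3=16$ and $G_3=-1$ found there say that these points lie on the curves. An instance of case (ii) is $\Gamma^*=\Gamma$ with $I=(X-Y)/(x-y)$, for which the matrices are skew symmetric.
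\end{example}

We now drop the requirement that $I$ be a ratio of $3\times3$ bilinear forms. Write $\Gamma=\C/\Lambda$ and $\Gamma^*=\C/\Lambda^*$, and let $\wp$ be the Weierstrass function of $\Lambda$.

\begin{theorem}\label{thm:const}
Up to translation of $\xi$ and $\eta$, rescaling of $\eta$, and a M\"obius transformation of $I$, the biquadratic functions on $\Gamma\times\Gamma^*$ are exactly the following.
\begin{enumerate}[label={\rm(\alph*)}]
\item The curves are arbitrary, and $I$ is a rational function of $x$ and $y$ of degree one in each. The order of $\mu$ is $2$.
\item $\Lambda^*=\Lambda$, and $I$ is the ratio of two independent linear combinations of $x-y$, $X-Y$ and $xY-yX$. The order is $3$.
\item $\Lambda^*=2\Lambda+2\omega\mathbb Z$ for a half-period $\omega$ of $\Lambda$, and $I=h(\xi)h(\xi+\eta)$ with $h=\sqrt{\wp-\wp(\omega)}$. The order is $4$.
\item $\Lambda^*=\Lambda$ and $I=\wp(\xi+\eta)$. The order is infinite, and
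\begin{equation}\label{eq:shear}
\mu^n(\xi,\eta)=\bigl(\xi-2n(\xi+\eta),\ \eta+2n(\xi+\eta)\bigr).
\end{equation}
\end{enumerate}
\end{theorem}
\begin{proof}
We use two standard facts \cite{Mumford}. By the seesaw principle, a line bundle on $\Gamma\times\Gamma^*$ is determined by its restrictions to the horizontal and vertical curves. Also, a line bundle $\cM$ on an abelian surface with a non-zero section and $\cM^2>0$ has $h^0(\cM)=\cM^2/2$.

Write $I$ as a ratio of two sections of a line bundle $\cM$, with no common curve of zeros. Then $\cM^2\ge0$, and $\cM$ has degree two on the curves $H=\Gamma\times\{\eta\}$ and $V=\{\xi\}\times\Gamma^*$. The class of $\cM|_H$ is given by the sum of the two zeros of a section. This sum is a morphism $\Gamma^*\to\Gamma$, so it has the form $-\kappa\eta-\delta$ with $\kappa\Lambda^*\subset\Lambda$. If $\kappa=0$, put $d=0$. Otherwise rescale $\eta$ so that $\kappa=1$, and let $d$ be the index of $\Lambda^*$ in $\Lambda$.

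The curve $D=\{\xi+\kappa\eta\in\Lambda\}$ has $D^2=0$, $D\cdot H=1$ and $D\cdot V=d$. The restriction of $\cM(-D)$ to $H$ is independent of $\eta$, so $\cM(-D)$ is the exterior product of a bundle on $\Gamma$ and one on $\Gamma^*$. Their degrees are $1$ and $2-d$. Hence $\cM$ is numerically equivalent to $D+V+(2-d)H$, and
\[
\cM^2=2(4-d).
\]
The points of $D\cap V$ add up to $-d\xi$ plus a constant. Therefore
\begin{equation}\label{eq:refl}
\wt\xi=-\xi-\kappa\eta-\delta,\qquad \wh\eta=-\eta-d\xi-\varepsilon
\end{equation}
for some constant $\varepsilon$, and $\cM$ is determined by $\kappa$, $\delta$, $\varepsilon$ and the lattices.

Suppose first that $d\le3$. Then $2\le h^0(\cM)=4-d$, so $d\le2$. A translation by $(\xi_0,\eta_0)$ changes $(\delta,\varepsilon)$ by $(2\xi_0+\kappa\eta_0,\,d\xi_0+2\eta_0)$. This linear map has determinant $4-d\ne0$, so $\cM$ is unique up to translation. It is therefore enough to exhibit, for each $d$, one such bundle with $4-d$ independent sections.

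For $d=0$ we take the sections $1,x,y,xy$, which gives (a). For $d=1$ we take the bilinear forms that vanish on the diagonal, with the diagonal removed from their divisors. The three forms in (b) are a basis. They are the coordinates of the chord through the two points, and so define a finite morphism to the dual plane. Thus two independent combinations have no common curve of zeros, and their ratio is biquadratic.

For $d=2$, the lattice $\Lambda^*$ is as in (c). The function $h$ is meromorphic, with simple poles on $\Lambda$. It is periodic under $\Lambda^*$ and changes sign under $\Lambda\setminus\Lambda^*$. Hence $h(\xi)h(\xi+\eta)$ is a function on $\Gamma\times\Gamma^*$ with polar divisor $\{\xi=0\}+D$. It is biquadratic with $d=2$, and its pencil is the complete linear system.

In these three cases the linear part of $\mu$, computed from \eqref{eq:refl}, has determinant $1$ and trace $d-2$, and it equals $-1$ when $d=0$. It has order $2$, $3$ or $4$, respectively, and no eigenvalue $1$. So $\mu$ has the same order.

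Finally let $d=4$. Then $\cM^2=0$, so $I$ is a morphism. By adjunction, the components of its general fibre are disjoint curves of genus one, and hence are translates of one elliptic subgroup $E$. So $I=f\circ\zeta$, where $\zeta$ is the projection to the elliptic curve $B=(\Gamma\times\Gamma^*)/E$ and $f$ is a function on $B$. Since $\deg f\ge2$ and $I$ is biquadratic, $f$ has degree two and $\zeta$ is an isomorphism on each factor. After normalisation, $\zeta=\xi+\eta$ and $f=\wp$. This function is biquadratic, with $\wt\xi=-\xi-2\eta$ and $\wh\eta=-\eta-2\xi$, which gives \eqref{eq:shear}.
\end{proof}

\begin{remark}
By the addition formula, the invariant in case (d) is
\[
I=\frac{(x+y)(4xy-g_2)-2g_3-2XY}{4(x-y)^2}.
\]
It is a ratio of bilinear forms in $(1,x,X,x^2)$ and $(1,y,Y,y^2)$. So infinite order, which is impossible with $3\times3$ matrices, is attained with $4\times4$ matrices. In all four cases each involution reverses $\dd\xi\wedge\dd\eta=\dd x\wedge\dd y/(XY)$, and $\mu$ is symplectic.
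\end{remark}

\begin{remark}
Actions of Weyl groups on products of isogenous elliptic curves by reflections such as \eqref{eq:refl} are known, see Looijenga \cite{Looijenga} and Rains \cite{Rains}. Theorem \ref{thm:const} decides which of them come from a QRT construction. For example, $d=3$ gives a map of order $6$, but it has no biquadratic invariant that induces the two reflections. The theorem is the counterpart of Tsuda's description of periodic QRT maps \cite{Tsuda}.
\end{remark}

\section{Variable moduli case}\label{s:var}

We return to the bilinear invariant \eqref{eq:data}. In this section, we show that the lift is integrable when $\bphi$ is a projective transformation, and then find invariant surfaces on which the moduli are functions of the companion variables.

Let $T$ be an invertible $3\times3$ matrix, let $\bv_0,\bv_1,\bv_2$ be a basis of $\C^3$, and put
\begin{equation}\label{eq:linear}
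Q_j=\det(\bX,\,T\bY,\,\bv_j),\qquad j=0,1,2 .
\end{equation}
We take $I=Q_0/Q_1$ as before. Then $A_j\bY=T\bY\times\bv_j$, and up to scalar factors $\bphi=T\bY$ and $\bpsi=T^{-1}\bX$. Denote the line through $\bX$ and $T\bY$, and its image under $T^{-1}$, by
\[
L:\ X=mx+c,\qquad L^*:\ Y=m^*y+c^* .
\]
The involution $\iota_1$ moves $\bX$ along $L$, and $\iota_2$ moves $\bY$ along $L^*$. Hence $m$ and $c$ are invariants, and $(m,c,x,y)$ are birational coordinates on $\C^4$. The restriction of $T$ to $L^*$ is a M\"obius map $p=\tau(y)$, with coefficients rational in $m,c$. By Lemma \ref{lem:lift},
\begin{equation}\label{eq:tau}
\wt x+x=\tfrac14m^2-\tau(y),\qquad \wh y+y=\tfrac14m^{*2}-\tau^{-1}(x).
\end{equation}

Suppose that $TL_\infty\ne L_\infty$. We call $L$ \emph{regular} if it passes through none of the three points $O$, $TO$ and $L_\infty\cap TL_\infty$. For a regular line, $m$ and $m^*$ are finite and $\tau(\infty)\neq\infty$, so that
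\[
\tau(y)=\alpha+\frac{\beta}{y-\gamma},\qquad\beta\ne0 .
\]
We then set
\[
u=x-\alpha,\quad v=y-\gamma,\quad a=\tfrac14m^2-3\alpha,\quad b=\tfrac14m^{*2}-3\gamma .
\]

\begin{theorem}\label{thm:lift}
If $TL_\infty=L_\infty$, the lift defined by \eqref{eq:linear} has order $3$. Otherwise it has infinite order and the three functionally independent invariants $m$, $c$ and
\begin{equation}\label{eq:K}
K=(u-a)(v-b)(uv+\beta).
\end{equation}
It is then Liouville integrable for the Poisson bracket with $\{u,v\}=1$ and Casimirs $m,c$.
\end{theorem}
\begin{proof}
If $TL_\infty=L_\infty$, then $\tau(y)=\tau_1y+\tau_0$. In the variables $x$ and $\tau_1y$, the map \eqref{eq:tau} is affine with the linear part $M$ found in the proof of Theorem \ref{thm:bilinear}. So it has order $3$.

Otherwise \eqref{eq:tau} reads
\begin{equation}\label{eq:uv}
\wt u+u=a-\frac\beta v,\qquad \wh v+v=b-\frac\beta u .
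\end{equation}
The first equation gives $\wt u-a=-(uv+\beta)/v$ and $\wt uv+\beta=-(u-a)v$, so $\iota_1$ preserves $K$. By symmetry, so does $\iota_2$. Each involution fixes $m,c$ and has Jacobian $-1$ in $(u,v)$, so $\mu$ preserves the bracket.

Let $u\to\infty$ with $v\ne0,b$ fixed. Then $\mu(u,v)=(a-u-\beta/v,\ b-v+\mathcal O(1/u))$. By induction on $n$,
\begin{equation}\label{eq:asympt}
\mu^{2n}(u,v)=\left(u+n\beta\Bigl(\frac1v-\frac1{b-v}\Bigr),\ v\right)+\mathcal O(1/u),
\end{equation}
and for each $n$ the error is locally uniform in $a,b,\beta,v$. For $v\ne b/2$ and $n\geq1$ the shift in $u$ is non-zero, so $\mu$ has infinite order.
\end{proof}

For fixed $a,b,\beta$, the system \eqref{eq:uv} is a known QRT map, an autonomous relative of the first discrete Painlev\'e equation, cf.\ \cite{HJN}. A different higher-dimensional map fibred by QRT maps was constructed in \cite{ASW}.

On $\C^4$, the moduli \eqref{eq:moduli} depend on both $\bX$ and $\bY$. To obtain a bielliptic QRT map we need an invariant surface on which they depend on $\bY$ alone, while $G_2,G_3$ depend on $\bX$ alone. The equation $Q_2=0$ says that $L$ passes through $\bv_2$, and the equation $I=\lambda$ says that it passes through $\bv_0-\lambda\bv_1$. Call the line joining these points $L_\lambda$. On the hypersurface $Q_2=0$, the quantities $m,c,m^*,\alpha,\beta,\gamma$ are thus rational functions of $\lambda=I$, and $(\lambda,u,v)$ are birational coordinates. If $\bv_2\notin L_\infty\cup TL_\infty$, then at most three of the lines $L_\lambda$ fail to be regular.

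\begin{theorem}\label{thm:surface}
Assume that $TL_\infty\ne L_\infty$ and $\bv_2\notin L_\infty\cup TL_\infty$. Let $k$ be any rational function with a pole at some $\lambda_0$ for which $L_{\lambda_0}$ is regular. Let $S$ be the surface in $Q_2=0$ given in the coordinates $(\lambda,u,v)$ by
\begin{equation}\label{eq:S}
(u-a)(v-b)(uv+\beta)=k(\lambda).
\end{equation}
Then $S$ is a phase space for the matrices \eqref{eq:linear}, with rational moduli $g_2(\bY)$, $g_3(\bY)$, $G_2(\bX)$, $G_3(\bX)$ given by \eqref{eq:moduli} and its counterpart. The functions $g_2$ and $G_2$ are non-constant. On $S$, the map $\mu$ has infinite order, has the non-constant invariant $I$, and preserves the form
\[
\Omega=\frac{\dd\lambda\wedge\dd u}{K_v}=-\frac{\dd\lambda\wedge\dd v}{K_u}.
\]
\end{theorem}
\begin{proof}
Since $\bv_2\notin L_\infty$, the slope $m$ has degree one in $\lambda$. The abscissa $\alpha$ of the point $L_\lambda\cap TL_\infty$ has degree at most one. Hence $a\not\equiv0$, and in the same way $b\not\equiv0$.

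Equation \eqref{eq:S} is the quadratic
\[
vu^2+(\beta-av)u-a\beta-\frac{k}{v-b}=0,
\]
with discriminant $(av+\beta)^2+4kv/(v-b)$. This has a simple pole at $v=b$, so it is not a square, and $S$ is irreducible. By Theorem \ref{thm:lift}, both involutions preserve $S$. A general point $\bY$ lies on exactly one of the lines $T^{-1}L_\lambda$, so $(\lambda,v)$ are birational coordinates on the $\bY$-plane. Thus $S$ is a double cover of that plane, and its two sheets are exchanged by $\iota_1$.

The expressions \eqref{eq:moduli} are symmetric in $x$ and $\wt x$. They are therefore rational functions of $\bY$ alone on $S$. By Lemma \ref{lem:lift}, equation \eqref{eq:W1} holds and $\bphi(\bY)\in\Gamma$. At $v=b$ the product $x\wt x$ has a simple pole, while $x+\wt x$ and $p$ are finite. So $g_2$ has a simple pole there, and $g_3$ has at most a simple pole. It follows that $g_2$ is non-constant and that $g_2^3\not\equiv27g_3^2$. The same argument applies to $G_2,G_3$, and $S$ is a phase space.

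The involution $\iota_1$ fixes $\lambda$ and $v$ and changes the sign of $K_u$, so it reverses $\Omega$. So does $\iota_2$, and hence $\mu$ preserves $\Omega$. Finally, fix $v$ different from $0$, $b(\lambda_0)$ and $b(\lambda_0)/2$, and let $\lambda\to\lambda_0$ on $S$. Then $u\to\infty$ by \eqref{eq:S}, while $a,b,\beta$ have finite limits and $\beta(\lambda_0)\ne0$. By \eqref{eq:asympt}, no iterate $\mu^{2n}$ with $n\ge1$ is the identity on $S$.
\end{proof}

\begin{example}\label{ex:explicit}
Let $T$ exchange the first two coordinates, and take $\bv_0=(0,1,0)^T$, $\bv_1=-O$ and $\bv_2=(1,-1,0)^T$. Then
\[
I=\frac{yX-Y}{xy-1},\qquad \tau(y)=\frac1y,\qquad a=b=\frac{\lambda^2}4 .
\]
All lines $L_\lambda$ with finite $\lambda$ are regular, so $k$ may be any rational function that is not a polynomial. The phase space is
\[
X=\lambda(x+1),\qquad Y=\lambda(y+1),\qquad (x-a)(y-a)(xy+1)=k(\lambda),
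\]
and the map is $\overline x=a-x-1/y$, $\overline y=a-y-1/\overline x$. With $\lambda=Y/(y+1)$, the moduli are
\[
g_2=-2\lambda^2+\frac4{y^2}+\frac{4k(\lambda)}{y(y-a)},\qquad
g_3=-\lambda^2-\frac{\lambda^2}{y^2}-\frac{4k(\lambda)}{y^2(y-a)} ,
\]
and $G_2,G_3$ are the same functions of $(x,X)$.

The level curves of $I$ are birational to $z^2=(y-a)\bigl[(y-a)(ay+1)^2+4ky\bigr]$. Suppose that $k$ has $N\geq1$ finite zeros at which $a(a^2+1)\ne0$. At each of them the quartic has two distinct double roots, which split into four simple roots nearby. So $S$ is an elliptic surface whose $j$-invariant has at least $N$ poles. Its relatively minimal model has Euler number $12\chi(\mathcal O_S)\ge N$. We therefore obtain infinitely many birational types of phase space. For $N>12$ the surface is not rational, and $\mu$ is not birationally conjugate to any map of the plane.
\end{example}

\begin{remark}
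The lift is not integrable for arbitrary matrices. For $Q_0=X-Y-xy$ and $Q_1=x-y$, Lemma \ref{lem:lift} gives on $I=\lambda$
\[
\wt x=\tfrac14(y+\lambda)^2-x-y,\qquad \wh y=\tfrac14(\lambda-x)^2-x-y .
\]
This is a composition of two quadratic H\'enon maps, and its $n$th iterate has degree $4^n$. The degree of an iterate can only drop under specialisation. So for a very general pair $A_0,A_1$, that is, outside a countable union of proper subvarieties, the lift has algebraic entropy at least $\log4$.
\end{remark}

In Theorem \ref{thm:surface} the Weierstrass curves meet the phase space in finitely many points. The next result, proved in Appendix \ref{app:threefold}, shows that they cannot both be contained in it.

\begin{theorem}\label{thm:nogo}
Let $S$ be a phase space with arbitrary rational moduli. Suppose that, for a general point $(\bX,\bY)\in S$, both curves $\Gamma\times\{\bY\}$ and $\{\bX\}\times\Gamma^*$ lie in $S$. Then $\mu$ has order $2$ or $3$.
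\end{theorem}

This obstruction disappears for cubics in general position with variable coefficients. Replace \eqref{eq:W1} and \eqref{eq:W2} by a single equation $\cF(\bX,\bY)=0$ of bidegree $(3,3)$. Then $\Gamma$ is the cubic obtained by fixing $\bY$, and $\Gamma^*$ is the one obtained by fixing $\bX$.

\begin{theorem}\label{thm:general}
Every pair $A_0,A_1$ with $\bphi,\bpsi\not\equiv0$ satisfies \eqref{eq:adm} for some $\cF$ whose general cubics $\Gamma,\Gamma^*$ are smooth. If the pair is \eqref{eq:linear} with $T=1$, and $\cF$ is very general subject to $\cF(\bX,\bX)=0$, then $\mu$ has infinite order on the threefold $\cF=0$. It has two independent invariants and preserves the volume form $\dd x\wedge\dd y\wedge\dd Y/\cF_X$.
\end{theorem}
\begin{proof}
Take $\cF=Q_0R_1-Q_1R_0$, with $R_0,R_1$ general of bidegree $(2,2)$. For a fixed general $\bY$ this is a general cubic through $\bphi(\bY)$, so it is smooth. The same holds for fixed $\bX$.

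For the second statement, the same argument gives smoothness, and the line $L$ through $\bX$ and $\bY$ is invariant. Its coefficients are the two invariants. If $s,t$ are affine coordinates on two copies of $L$, then $\cF|_{L\times L}=(s-t)B_L(s,t)$ with $B_L$ biquadratic. The involutions are the two QRT switches of the curve $B_L=0$. For a fixed $L$, every biquadratic polynomial occurs as $B_L$: multiply a skew bilinear form that restricts to $s-t$ by a suitable form of bidegree $(2,2)$. The switches of a very general biquadratic curve compose to a map of infinite order, so $\mu$ has infinite order.

The involution $\iota_1$ fixes $\bY$ and reverses the holomorphic differential $\dd x/\cF_X$ of $\Gamma$, so it reverses the volume form. That form is the Poincar\'e residue along $\cF=0$, so by symmetry $\iota_2$ also reverses it.
\end{proof}

\section{Geometry of the bielliptic QRT map}\label{s:geom}

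In the classification of surfaces \cite{BHPV}, the product $\Gamma\times\Gamma^*$ is an abelian surface. A bielliptic surface is a quotient $(E\times E')/G$ of a product of elliptic curves by a finite group, which acts faithfully on $E$ by translations and faithfully on $E'$ with quotient $\PP^1$. To see where these fit, we consider biquadratic functions on an arbitrary non-ruled surface. The moduli of the fibres of $\pi_1$ and $\pi_2$ may now vary. We write $F_1,F_2$ for the classes of these fibres.

\begin{theorem}\label{thm:geom}
Let $S$ be a surface that is not birationally ruled, with two distinct genus one fibrations and a biquadratic function $I$. Replace $S$ by its minimal model.
\begin{enumerate}[label={\rm(\roman*)}]
\item If $\mu$ has infinite order, then one of two cases holds. Either $S$ is a K3 surface and $I$ is a third genus one fibration, whose fibre $C$ has $C\cdot F_1=C\cdot F_2=2$. Or $S$ is a product $B\times E$ of elliptic curves and, in suitable coordinates $(\zeta,\eta)$ and up to a M\"obius transformation of $I$,
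\[
I=\wp(\zeta),\quad\pi_1=\eta,\quad\pi_2=\eta+f(\zeta),\quad\mu(\zeta,\eta)=(\zeta,\eta-2f(\zeta))
\]
for an isogeny $f:B\to E$.
\item If $S$ is bielliptic, then $\mu$ is an involution.
\item For every $n\ge2$ there is a $17$-dimensional family of K3 surfaces with $F_1\cdot F_2=n$, whose very general member carries a map $\mu$ of infinite order preserving the holomorphic $2$-form. On that member the moduli of both fibrations vary.
\end{enumerate}
\end{theorem}
\begin{proof}
On any smooth model of $S$, some multiple of the canonical divisor is effective and contains all curves contracted in the minimal model. The general fibre of a genus one fibration is nef and has intersection number zero with this divisor, so it meets none of these curves. Hence every such fibration descends to the minimal model. There $K_S$ is nef and orthogonal to $F_1+F_2$, which has positive square. By the Hodge index theorem, $K_S$ is numerically trivial. So $S$ is a K3, Enriques, abelian or bielliptic surface, and its birational self-maps are automorphisms.

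(i) Resolve the base points of $I$ and take the Stein factorisation, with base $B$ and general fibre $C$. If $e$ is the degree of $B\to\PP^1$, then $e\,C\cdot F_j=2$. Thus $\mu^2$ preserves each curve $C$. By Hurwitz's bound on automorphism groups, $C$ has genus at most one, and it is not rational because $S$ is not ruled. So $C$ is the fibre of a third genus one fibration, which descends to $S$.

The classes $C,F_1,F_2$ are isotropic with positive mutual products, so they are linearly independent. This excludes bielliptic surfaces, which have $b_2=2$. On an Enriques surface each fibre class is divisible by two, so $C\cdot F_j$ would be divisible by four. On a K3 surface, $\pi_j$ has base $\PP^1$ and cannot have degree one on $C$. Hence $C\cdot F_j=2$ and $e=1$.

On an abelian surface, $B$ has genus one, so $e=2$ and $C\cdot F_j=1$. The fibration over $B$ and $\pi_1$ then identify $S$ with $B\times E$, and we can arrange that $I=\wp(\zeta)$. The map $\pi_2$ is an isomorphism on each curve $\{\zeta\}\times E$, so it has the form $\eta+f(\zeta)$ with $f\ne0$. The involutions are $(-\zeta,\eta)$ and $(-\zeta,\eta+2f(\zeta))$, and they give the stated formula.

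(ii) Since $b_2=2$, the nef cone has only two isotropic rays. So $\pi_1,\pi_2$ are the projections to $E'/G$ and $E/G$, in some order, and each involution preserves both fibrations. The product $E\times E'$ is birational to the pull-back of $S$ along $E'\to E'/G$, and also to its pull-back along $E\to E/G$. The involutions therefore lift to maps $(-\xi-\delta(\eta),\eta)$ and $(\xi,-\eta-\varepsilon(\xi))$ of $E\times E'$. As both fibrations are preserved, $\delta$ and $\varepsilon$ are constant, and the lifts commute.

(iii) Consider the lattice with basis $F_1,F_2,C$ and Gram matrix
\[
\begin{pmatrix}0&n&2\\ n&0&2\\2&2&0\end{pmatrix}.
\]
It is even, of signature $(1,2)$ and determinant $8n$. Every even lattice of signature $(1,\rho-1)$ with $\rho\le10$ is the Picard lattice of the very general member of a $(20-\rho)$-dimensional family of projective K3 surfaces \cite{Morrison,Huybrechts}. Let $S$ be such a surface for this lattice. After applying a sign change and reflections in classes of square $-2$, we may assume that $C$ is nef \cite[Ch.~8]{Huybrechts}.

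If $R=rF_1+sF_2+tC$ has $R^2=-2$, then $nrs+2t(r+s)=-1$. So $r$ and $s$ are odd. Moreover $r+s\ne0$, since otherwise $nr^2=1$. Thus $R\cdot C=2(r+s)$ is a non-zero multiple of $4$. In particular, every smooth rational curve $R$ has $R\cdot C\ge4$. The projection of $R$ to the hyperbolic plane spanned by $C$ and $F_j$ has square $(R\cdot C)(R\cdot F_j)$, and the complement of this plane is negative definite. So $R\cdot F_j<0$ would give $R^2\le-4$. Hence $F_1$ and $F_2$ are nef.

A primitive nef class of square zero on a K3 surface is the fibre class of a genus one fibration over $\PP^1$ \cite[Ch.~2]{Huybrechts}. Let $\pi_1$, $\pi_2$ and $I$ be the fibrations of $F_1$, $F_2$ and $C$. Then $I$ is biquadratic. On a smooth fibre $C$ we have $z+\iota_j(z)\sim F_j|_C$, so $\mu$ is translation by $(F_2-F_1)|_C$. If $\mu$ had finite order, a non-zero multiple of $F_2-F_1$ would be a combination of components of fibres of $I$. These fibres are irreducible, because no class of square $-2$ is orthogonal to $C$. That would contradict the independence of $F_1,F_2,C$.

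The quotient $S/\iota_j$ is birational to $\PP^1\times\PP^1$ by $(\pi_j,I)$. So each involution reverses the holomorphic $2$-form, and $\mu$ preserves it.

Finally, the Jacobian fibration of $\pi_j$ is a K3 surface with the same Picard number, $3$ \cite[Ch.~11]{Huybrechts}. Suppose that its $j$-invariant were constant. A value other than $0$ and $1728$ would give four fibres of type $I_0^*$, and Picard number at least $18$. The values $0$ and $1728$ would give an automorphism multiplying the $2$-form by a non-real root of unity, which forces the Picard number to be even. Neither is possible.
\end{proof}

For $n=2$, the K3 surfaces in (iii) are the classical surfaces of degree $(2,2,2)$ in $\PP^1\times\PP^1\times\PP^1$, often named after Wehler \cite{Wehler}. The determinant $8n$ shows that the very general members for different $n$ are not isomorphic. The lattice methods used above are standard; for elliptic K3 surfaces of Picard number three see also \cite{Mezzedimi,GS}.

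\section{Conclusion}

We have classified the bielliptic QRT maps with constant moduli. Those with a $3\times3$ bilinear invariant are periodic, and among all biquadratic invariants only $\wp(\xi+\eta)$ gives infinite order. With variable moduli, the original construction of \cite{JNS} does produce integrable symplectic maps of infinite order, on elliptic surfaces of unbounded Euler characteristic. When the two families of curves are fibrations of a non-ruled surface, infinite order occurs on abelian and K3 surfaces and on no others.

Some questions remain open. We have not classified all phase spaces with variable moduli. In particular, when $\bphi$ is not linear, the lift may have invariant surfaces carrying further integrable maps. Theorem \ref{thm:geom} does not cover rational or ruled surfaces. It would also be interesting to find non-autonomous versions of the maps in Theorem \ref{thm:surface} that retain their description by two Weierstrass curves.

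\appendix
\section{Phase spaces containing both curves}\label{app:threefold}

In this appendix, we prove Theorem \ref{thm:nogo}. If $\dim S=2$, then both projections of $S$ have curves as images, and $S$ is the product of these curves. The moduli are constant on $S$, and Theorem \ref{thm:bilinear} applies.

Otherwise $S$ is an irreducible hypersurface $\cF=0$ that dominates both planes. For general $\bY$, the polynomial $\cF$ is a linear combination of $X^2-4x^3$, $x$ and $1$, and the corresponding statement holds for general $\bX$. Hence
\[
\cF=f_0\,(X^2-4x^3)+f_1x+f_2,\qquad f_i\in W=\langle Y^2-4y^3,\ y,\ 1\rangle,\quad f_0\ne0 .
\]
Every non-zero element of $W$ is irreducible or constant, and so is square-free. If $\bphi$ takes its values on $L_\infty$, then it is the constant $O$. If not, \eqref{eq:adm} reads
\begin{equation}\label{eq:app}
f_0\,(P^2-4p^3)+f_1p+f_2=0 .
\end{equation}

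\subsection{The map $\bphi$ is polynomial}
Along any irreducible curve in the affine $\bY$-plane, $f_1/f_0$ and $f_2/f_0$ have at most simple poles. The poles of $p$ and $P$ have order at most two, because the components of $\bphi$ are quadratic. If $p$ had a pole of order $e\ge1$, then $P^2$ would have a pole of order $3e$ by \eqref{eq:app}. So $e$ would be even and $P$ would have a pole of order at least three, which is impossible. Thus $p$ has no pole. Then $P^2$ has at most a simple pole, so $P$ has none either.

Hence $p$ and $P$ are polynomials of degree at most two. If $p$ had degree two, the term $f_0p^3$ would have higher degree than all other terms of \eqref{eq:app}. So $\deg p\le1$.

\subsection{The map $\bphi$ is constant or dominant}
If $p$ is constant, then $f_0P^2\in W$, so $P$ is constant. Suppose that $p$ is non-constant and $\bphi$ is not dominant. Then $P$ is a polynomial in $p$, and $w=P^2-4p^3$ has degree three or four in $p$. In particular, $w,p,1$ are linearly independent over $\C$.

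If $p$ involves $Y$, then $Y^2-4y^3$, $y$ and $1$ are linearly independent over $\C(p)$. Comparing their coefficients in \eqref{eq:app} gives $f_0=0$, a contradiction. If $p$ depends only on $y$, the coefficient of $Y^2$ in \eqref{eq:app} shows that all the $f_i$ lie in $\langle y,1\rangle$. Then $f_0w$ has degree at least three and $f_1p+f_2$ has degree at most two, again a contradiction. The same conclusions hold for $\bpsi$.

\subsection{The order of $\mu$}
If $\bphi$ and $\bpsi$ are both constant, then by Lemma \ref{lem:lift} the involution $\iota_1$ involves only $\bX$, and $\iota_2$ only $\bY$. So $\mu$ has order $2$.

Otherwise, by Lemma \ref{lem:inverse}, they are mutually inverse polynomial maps. The first component of $\bpsi$ has degree one, so $y$ is an affine function of $p$ and $P$. If this function involves $P$, then $P$ is affine in $(y,Y)$. If it does not, then $p$ depends only on $y$, and invertibility gives $P=\nu Y+r(y)$ with a constant $\nu\ne0$. The part of \eqref{eq:app} that is odd in $Y$ is $2\nu f_0\,r(y)Y$, so $r=0$. In both cases $\bphi$ is an affine transformation. The lift depends only on $\bphi$ and $\bpsi$, so $\mu$ has order $3$ by Theorem \ref{thm:lift}. \qed

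\begin{thebibliography}{99}

\bibitem{ASW} J. Alonso, Yu. B. Suris and K. Wei, \emph{A three-dimensional generalization of QRT maps}, arXiv:2207.06051.

\bibitem{BHPV} W. Barth, K. Hulek, C. Peters and A. Van de Ven, \emph{Compact Complex Surfaces}, 2nd ed., Springer, 2004.

\bibitem{Duist} J. J. Duistermaat, \emph{Discrete Integrable Systems: QRT Maps and Elliptic Surfaces}, Springer, 2010.

\bibitem{GS} A. Garbagnati and C. Salgado, \emph{Rank jumps and multisections of elliptic fibrations on K3 surfaces}, arXiv:2505.15159.

\bibitem{HJN} J. Hietarinta, N. Joshi and F. W. Nijhoff, \emph{Discrete Systems and Integrability}, Cambridge University Press, 2016.

\bibitem{Huybrechts} D. Huybrechts, \emph{Lectures on K3 Surfaces}, Cambridge University Press, 2016.

\bibitem{JNS} N. Joshi, F. W. Nijhoff and A. Steel, \emph{QRT map on a bielliptic surface}, arXiv:2410.14327.

\bibitem{KMQ} P. H. van der Kamp, D. I. McLaren and G. R. W. Quispel, \emph{Generalised Manin transformations and QRT maps}, arXiv:1806.05340.

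\bibitem{Looijenga} E. Looijenga, \emph{Root systems and elliptic curves}, Invent. Math. \textbf{38} (1976), 17--32.

\bibitem{Mezzedimi} G. Mezzedimi, \emph{K3 surfaces of zero entropy admitting an elliptic fibration with only irreducible fibers}, arXiv:1912.08583.

\bibitem{Morrison} D. R. Morrison, \emph{On K3 surfaces with large Picard number}, Invent. Math. \textbf{75} (1984), 105--121.

\bibitem{Mumford} D. Mumford, \emph{Abelian Varieties}, Oxford University Press, 1970.

\bibitem{QRT} G. R. W. Quispel, J. A. G. Roberts and C. J. Thompson, \emph{Integrable mappings and soliton equations II}, Physica D \textbf{34} (1989), 183--192.

\bibitem{Rains} E. M. Rains, \emph{Elliptic double affine Hecke algebras}, arXiv:1709.02989.

\bibitem{Tsuda} T. Tsuda, \emph{Integrable mappings via rational elliptic surfaces}, J. Phys. A \textbf{37} (2004), 2721--2730.

\bibitem{Wehler} J. Wehler, \emph{K3-surfaces with Picard number 2}, Arch. Math. \textbf{50} (1988), 73--82.

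\end{thebibliography}
\end{document}
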